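\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title[Uniqueness and multiplicity in the Kyle model]{The one-period Kyle model: one equilibrium with many insiders, several with non-Gaussian values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monteiro and Tourky proved that the one-period Gaussian Kyle model with one insider has a unique equilibrium in pure strategies. We extend uniqueness to any number of insiders with independent information. They may randomise and, subject to a variance condition, may observe part of the noise demand. With one insider, every equilibrium is affine. With several, an equilibrium is affine as soon as total demand $Y$ satisfies $\E\log^+|Y|<\infty$, and in particular whenever expected profits are finite.

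We then let the asset value have an arbitrary law with finite variance. A lower bound on the insider's profit in terms of entropy power shows that all equilibrium prices are close to Kyle's when the value is nearly Gaussian. Uniqueness itself does not extend: a four-point law has two equilibria with different profits, and laws with several equilibria are dense, even at the Gaussian law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the one-period model of Kyle \cite{Kyle} with $n\geq1$ insiders. The asset value and the noise demand are
\[
V=S_1+\dots+S_n,\qquad U=U_0+U_1+\dots+U_n,
\]
where all summands are independent and
\[
S_i\sim\mathcal N(0,\tau_i^2),\qquad U_i\sim\mathcal N(0,\sigma_i^2),\qquad \tau_i>0,\quad\sigma_0>0,\quad\sigma_1,\dots,\sigma_n\geq0 .
\]
Centring $V$ is harmless, since a constant added to $V$ is simply added to the price. Insider $i$ observes $T_i=(S_i,U_i,R_i)$, where $R_i$ is an independent uniform variable used for randomisation. She submits $X_i=\phi_i(T_i)$ for a Borel \emph{strategy} $\phi_i$. Market makers see only
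\[
Y=X_1+\dots+X_n+U
\]
and quote $P(Y)$ for a Borel \emph{pricing rule} $P$. Kyle's model is the case $n=1$, $\sigma_1=0$.

We call $(\phi_1,\dots,\phi_n,P)$ an \emph{equilibrium} when it meets two requirements.
\begin{enumerate}
\item \emph{Profit maximisation.} For each $i$, almost surely,
\[
X_i\in\argmax_{x\in\R}\E\bigl[(V-P(Y-X_i+x))\,x\mid T_i\bigr].
\]
\item \emph{Market efficiency.} $P(Y)=\E[V\mid Y]$ almost surely.
\end{enumerate}
By Lemma~\ref{lem:smooth}, the second requirement makes the expectations in the first well defined. We write $\Pi_i\geq0$ for the maximum in the first, so that $\E\Pi_i\in[0,\infty]$ is insider $i$'s ex ante expected profit.

Put
\[
\tau^2=\sum_{i=1}^n\tau_i^2,\qquad
\lambda=\frac{\tau}{\sqrt{4\sigma_0^2+\sigma_1^2+\dots+\sigma_n^2}} .
\]
The \emph{affine equilibrium} is
\begin{equation}\label{eq:affine}
X_i=\frac{S_i-\lambda U_i}{2\lambda}\quad(1\leq i\leq n),\qquad P(Y)=\lambda Y\qquad\text{almost surely}.
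\end{equation}
We assume that no insider's information is predominantly about noise demand:
\begin{equation}\label{eq:H}
\lambda\sigma_i\leq\tau_i\qquad(1\leq i\leq n).
\end{equation}
This holds automatically if insiders observe no noise demand, if $n=1$, or more generally if $\sigma_i/\tau_i$ does not depend on $i$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Under \eqref{eq:H}, the following properties of an equilibrium are equivalent:
\begin{enumerate}[label=(\alph*)]
\item it is the affine equilibrium \eqref{eq:affine};
\item $\E\Pi_i<\infty$ for every $i$;
\item $\E\log^+|Y|<\infty$.
\end{enumerate}
If $n=1$, every equilibrium has these properties.
\end{theorem}

For $n=1$, $\sigma_1=0$ and pure strategies, this is the theorem of Monteiro and Tourky \cite{MT}. Condition (c) concerns only the observed order flow. It holds if $Y$ has a finite moment of any positive order.

It is natural to ask whether uniqueness needs a Gaussian value at all. The next two theorems concern Kyle's original market: $n=1$, $\sigma_1=0$ and $U\sim\mathcal N(0,\sigma^2)$. The law $\mu$ of $V$ is now arbitrary, with variance $\tau^2\in(0,\infty)$. Let
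\[
\Gamma=\E[U(P(Y)-V)]
\]
be the noise traders' expected loss. For a probability density $f$ with finite entropy $\mathcal H(f)=-\int f\log f$, let $N(f)=e^{2\mathcal H(f)}/(2\pi e)$ be its entropy power.

\begin{theorem}[Stability]\label{thm:stable}
Let $\mu$ be centred. Suppose that $\mu(\dd v)\geq\theta f(v)\dd v$, where $\theta\in(0,1]$ and $f$ is a probability density with finite entropy. Then in every equilibrium
\[
\frac{\sigma}{2}\,\theta\sqrt{N(f)}\leq\Gamma=\E\Pi_1\leq\frac{\sigma\tau}{2},
\qquad
\E\Bigl[\Bigl(P(Y)-\frac V2-\frac{\tau}{2\sigma}U\Bigr)^2\Bigr]\leq\frac\tau2\Bigl(\tau-\theta\sqrt{N(f)}\Bigr).
\]
The last bound can be made to tend to zero along any sequence of centred laws that converges to a Gaussian law in total variation and in second moment.
\end{theorem}

The two bounds on $\Gamma$ coincide when $\mu$ is Gaussian. If $\mu$ has relative entropy $d$ with respect to $\mathcal N(0,\tau^2)$, then $\theta=1$ gives $e^{-d}\leq2\Gamma/(\sigma\tau)\leq1$. Approximate uniqueness therefore survives a perturbation of the value distribution. Exact uniqueness does not.

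\begin{theorem}[Multiplicity]\label{thm:multi}
Let $U$ be standard normal.
\begin{enumerate}[label=(\alph*)]
\item There is a law of $V$ on four points that has two pure-strategy equilibria with different values of $\Gamma$.
\item Every law with finite variance is the limit, in total variation and in second moment, of compactly supported laws that each have at least two equilibria, possibly in mixed strategies.
\end{enumerate}
\end{theorem}

For one Gaussian insider, the work in \cite{MT} was preceded by the complex-analytic approach of Boulatov, Kyle and Livdan \cite{BKL} and of McLennan, Monteiro and Tourky \cite{MMT}. With several insiders, the uniqueness results we know of are restricted to linear equilibria. See Holden and Subrahmanyam \cite{HS} and, for essentially arbitrary Gaussian information, Lambert, Ostrovsky and Panov \cite{LOP}.

Rochet and Vila \cite{RV} obtain uniqueness for general distributions when a single insider sees all of the noise demand; see also Kramkov and Xu \cite{KX}. For $n=1$, Theorem~\ref{thm:unique} covers the Gaussian markets between theirs and Kyle's. Cho and El Karoui \cite{CE} obtain a unique equilibrium for a two-point value. K\"uhn and Lorenz \cite{KL} prove existence in mixed strategies when value and noise have finite support. We know of no earlier example of multiplicity with Gaussian noise, where beliefs off the equilibrium path play no role.

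The proof of Theorem~\ref{thm:unique} follows the three-stage plan of \cite{MT}. Two devices also come from that paper: the completion of a square, and the signed square root of the value function. The stages change as follows.
\begin{enumerate}[label=\roman*.]
\item \emph{A weighted efficiency bound.} When insiders see some noise demand, the affine equilibrium does not maximise $\Gamma$. It maximises a sum in which losses on unobserved noise count twice.
\item \emph{Accounting with several insiders.} Without integrability, all parties to a zero-sum exchange can have positive conditional expected gains, as in the two-envelope paradox \cite{Nalebuff}. We prove a dichotomy: at equilibrium, either profits add up to $\Gamma$ or some order has infinite logarithmic moment. This is the main new step.
\item \emph{Saturation, one insider at a time.} Each insider's profit is bounded below using both her value signal and her noise signal. These bounds add up to the efficiency bound. Monotonicity of the price is not needed.
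\end{enumerate}
Theorem~\ref{thm:stable} replaces Gaussian integration by parts in the third stage by Gibbs' inequality. Theorem~\ref{thm:multi} rests on a separate construction.

We do not know whether, for $n\geq2$, there are equilibria with $\E\log^+|Y|=\infty$, or whether \eqref{eq:H} is needed. Correlated signals, several assets and several periods are not covered.

Section~\ref{sec:prelim} states four auxiliary lemmas, and Section~\ref{sec:quant} describes losses and profits. Sections~\ref{sec:bound}--\ref{sec:sat} carry out the three stages. Sections~\ref{sec:rigid}, \ref{sec:stable} and~\ref{sec:multi} prove the three theorems in turn.

\section{Preliminaries}\label{sec:prelim}

The lemmas of this section are proved in Appendix~\ref{app:prelim}. We write $\varrho$ and $\Phi$ for the standard normal density and distribution function. Positive constants $C,c$ may change from line to line. In Sections~\ref{sec:prelim}--\ref{sec:bound}, the $S_i$ may have any centred square-integrable laws with variances $\tau_i^2$.

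\subsection{Smoothing of the pricing rule}
The variable $Y_{-i}=Y-X_i-U_i$ is independent of $T_i$ and has $U_0$ as an independent summand. For one insider, the following regularity is due to \cite{MMT}.

\begin{lemma}\label{lem:smooth}
Under market efficiency, $F_i(z)=\E[P(z+Y_{-i})]$ is absolutely convergent for every $z$. The function $F_i$ is continuously differentiable, and
\[
F_i'(z)=\sigma_0^{-2}\,\E[U_0P(z+Y_{-i})].
\]
\end{lemma}

\subsection{Signed square roots}
The next construction is used in \cite{MT}. We need only its monotonicity, so jumps are allowed.

\begin{lemma}\label{lem:root}
Let $w\geq0$ be finite and convex on an open interval, with right derivative $w'_+$. Then $h=\sgn(w'_+)\sqrt{2w}$ is nondecreasing. Wherever $w'$ exists and is nonzero, $h'=|w'|/\sqrt{2w}$.
\end{lemma}

\subsection{Two inequalities for monotone functions}
Part (i) below is the integration by parts behind the variance bound of Cacoullos \cite{Cac}. Part (ii) follows from Gibbs' inequality.

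\begin{lemma}\label{lem:ineq}
Let $h$ be nondecreasing on an open interval $J$, with almost-everywhere derivative $h'$.
\begin{enumerate}[label=(\roman*)]
\item If $J=\R$, $S\sim\mathcal N(0,t^2)$ and $h(S)\in L^2$, then $\E[Sh(S)]\geq t^2\,\E h'(S)$.
\item If $f$ is a probability density on $J$ with finite entropy, and $h'>0$ almost everywhere on $\{f>0\}$, then
\[
\int h^2f\;\int (h')^{-2}f\geq N(f).
\]
\end{enumerate}
\end{lemma}

\subsection{Gaussian tails}
Let $I(p)=p\sqrt{\log(e/p)}$ on $[0,1]$, with $I(0)=0$. This function is increasing and concave. Hence $I(p)\leq KI(p')$ whenever $p\leq Kp'$ and $K\geq1$. The following estimates are standard.

\begin{lemma}\label{lem:tails}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\E e^{t\xi}\leq e^{Kt^2}$ for all $t\in\R$, and $\omega$ is a random variable with values in $[0,1]$, then $\E[\omega|\xi|]\leq(1+K)I(\E\omega)$.
\item If $S$ is a nondegenerate Gaussian variable, its density on $(s,\infty)$ is at most $CI(\PP(S>s))$, with $C$ independent of $s$.
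\end{enumerate}
\end{lemma}

\section{Losses, price impact and profits}\label{sec:quant}

Assume market efficiency, and define
\[
\Gamma=\E[UP(Y)],\qquad \ell=\sigma_0^{-2}\,\E[U_0P(Y)] .
\]
Both are finite. Since $\E[UV]=0$, this $\Gamma$ agrees with the one in the introduction. Insider $i$'s \emph{margin} and \emph{price impact} are
\[
m_i=S_i-F_i(X_i+U_i),\qquad q_i=F_i'(X_i+U_i).
\]
By independence and Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:mq}
m_i=\E[V-P(Y)\mid T_i],\qquad q_i=\sigma_0^{-2}\,\E[U_0P(Y)\mid T_i],\qquad \E q_i=\ell .
\end{equation}
An order $x$ has conditional expected profit $x(S_i-F_i(x+U_i))$. Her value function is therefore
\begin{equation}\label{eq:W}
W_i(s,u)=\sup_{x\in\R}x\bigl(s-F_i(x+u)\bigr)=\sup_{z\in\R}(z-u)\bigl(s-F_i(z)\bigr)\in[0,\infty].
\end{equation}

\begin{lemma}\label{lem:foc}
The function $W_i$ is convex in each variable separately. At equilibrium, almost surely:
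\begin{enumerate}[label=(\roman*)]
\item $X_i$ is a subgradient of $W_i(\cdot,U_i)$ at $S_i$, and $-m_i$ is a subgradient of $W_i(S_i,\cdot)$ at $U_i$;
\item $m_i=X_iq_i$, $\ q_i\geq0$, and $\Pi_i=W_i(S_i,U_i)=X_im_i=X_i^2q_i$;
\item $X_i\neq0$ and $q_i>0$ on the event $\{S_i\neq F_i(U_i)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two suprema in \eqref{eq:W} are over affine functions of $s$ and of $u$, respectively. At $(S_i,U_i)$ they are attained by $x=X_i$ and $z=X_i+U_i$. This gives convexity and (i).

The first-order condition is $m_i=X_iq_i$, so $0\leq\Pi_i=X_i^2q_i$. Thus $q_i\geq0$ if $X_i\neq0$. If $X_i=0$, then $S_i=F_i(U_i)$ and $x(F_i(U_i)-F_i(x+U_i))\leq0$ for all $x$, which again gives $q_i\geq0$. Finally, if $S_i\neq F_i(U_i)$, a small order of the right sign is profitable, so $X_i^2q_i>0$.
\end{proof}

When $S_i$ is Gaussian, the event in (iii) has probability one. Moreover, for almost every $u$ under the law of $U_i$, the convex function $W_i(\cdot,u)$ is finite almost everywhere, hence everywhere, and $X_i=\partial_sW_i(S_i,U_i)$ almost surely. If $\sigma_i>0$, the same reasoning gives $-m_i=\partial_uW_i(S_i,U_i)$.

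\section{A universal bound on weighted losses}\label{sec:bound}

Define
\[
U_*=U_0+\tfrac12(U_1+\dots+U_n),\qquad D=P(Y)-\tfrac12V-\lambda U_* .
\]

\begin{proposition}[Weighted efficiency bound]\label{prop:bound}
Under market efficiency,
\begin{equation}\label{eq:deficit}
\E D^2=\frac{\tau^2}{2}-\lambda\bigl(\Gamma+\sigma_0^2\ell\bigr).
\end{equation}
If $D=0$ almost surely, then $P(y)-\lambda y$ is constant Lebesgue-almost everywhere.
\end{proposition}

\begin{proof}
Since $\E[VP(Y)]=\E[P(Y)^2]$, we have $\E(P(Y)-V/2)^2=\tau^2/4$. The definition of $\lambda$ gives $\lambda^2\E U_*^2=\tau^2/4$. Since $2U_*=U+U_0$ is independent of $V$,
\[
2\E[U_*(P(Y)-V/2)]=\Gamma+\sigma_0^2\ell .
\]
Expanding $\E D^2$ proves \eqref{eq:deficit}.

If $D=0$, then $P(Y)-\lambda Y=V/2+\lambda(U_*-Y)$ almost surely. The right side is a function of $(T_1,\dots,T_n)$, because $U_0$ cancels. Given $(T_1,\dots,T_n)$, the variable $Y$ has an everywhere positive density. Conditioning on one typical value of this vector proves the last claim.
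\end{proof}

\section{Accounting identity for several insiders}\label{sec:account}

Formally, profits add up to $\Gamma$ because $\E[Y(V-P(Y))]=0$. This expectation need not exist, so we truncate. Truncating $Y$ is not the same as truncating each order, and the two differ when a large order is masked by a larger one. Profit maximisation shows that this difference is negligible unless orders have extremely heavy tails.

\begin{proposition}[Accounting identity]\label{prop:account}
Consider an equilibrium. Suppose either that $n=1$, with $S_1$ of any centred square-integrable law, or that the $S_i$ are Gaussian and $\E\log^+|X_i|<\infty$ for every $i$. Then
\[
\sum_{i=1}^n\E\Pi_i=\Gamma<\infty .
\]
\end{proposition}

\begin{proof}
\emph{Part I. Truncation.}
Write $\xi=V-P(Y)$, $X=\sum_iX_i$ and $[x]_k=(-k)\vee(x\wedge k)$. By \eqref{eq:mq}, $X_im_i\geq0$ and monotone convergence,
\[
A_k:=\sum_i\E\bigl[[X_i]_k\,\xi\bigr]=\sum_i\E\bigl[(|X_i|\wedge k)\,|m_i|\bigr]\ \uparrow\ \sum_i\E\Pi_i .
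\]
Market efficiency gives $\E[[Y]_k\,\xi]=0$, and $|[X]_k-[Y]_k|\leq|U|$. By dominated convergence,
\[
B_k:=\E\bigl[[X]_k\,\xi\bigr]=\E\bigl[([X]_k-[Y]_k)\,\xi\bigr]\longrightarrow-\E[U\xi]=\Gamma ,
\]
and $|B_k|\leq\E|U\xi|$. If $n=1$, then $A_k=B_k$ and the proof is complete. From now on we assume the second set of hypotheses.

Let $\omega_i=1\wedge(|X_i|/k)$. We claim that
\begin{equation}\label{eq:clip}
\Bigl|[X]_k-\sum_i[X_i]_k\Bigr|\leq3nk\sum_{i\neq j}\omega_i\omega_j .
\end{equation}
Suppose that $|X_1|$ is the largest of the $|X_i|$. If $|X_1|\leq k/n$, the left side vanishes. Otherwise $n\omega_1\geq1$, and the left side is at most
\[
\Bigl(2k\wedge\sum_{j>1}|X_j|\Bigr)+k\sum_{j>1}\omega_j\leq3k\sum_{j>1}\omega_j .
\]
This proves \eqref{eq:clip}.

For integers $r\geq0$, put
\[
p_r=\frac1n\sum_i\PP(|X_i|>2^r),\qquad a_r=\frac1n\sum_i\E\bigl[1\wedge2^{-r}|X_i|\bigr].
\]
The moment hypothesis says that $\sum_rp_r<\infty$. Also $a_{r+1}\leq(a_r+p_r)/2$, so
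\begin{equation}\label{eq:ar}
a_r\leq2^{-r}+\sum_{j<r}2^{j-r}p_j .
\end{equation}
The Cauchy--Schwarz and conditional Jensen inequalities give $\E e^{t\xi}\leq e^{2\tau^2t^2}$. The $\omega_i$ are independent, so \eqref{eq:clip} and Lemma~\ref{lem:tails}(i) yield
\begin{equation}\label{eq:error}
|A_{2^r}-B_{2^r}|\leq C2^rI(a_r^2).
\end{equation}
It remains to prove that the right side tends to zero.

\medskip
\emph{Part II. A lower bound on margins.}
Fix $i$ and $j$, and let $E=\{2^j<X_i\leq2^{j+1}\}$. Condition on $U_i=u$ and write $w=W_i(\cdot,u)$, so that $X_i=w'(S_i)$. Suppose that $E$ has positive conditional probability. Up to null sets,
\[
E=\{s_0<S_i<s_1\},\qquad\{X_i>2^j\}=\{S_i>s_0\},
\]
and $s_0$ is finite because $w\geq0$. On $E$ we have $w(S_i)\geq2^j(S_i-s_0)$, and hence
\[
m_i=w(S_i)/X_i\geq(S_i-s_0)/2 .
\]
A measure on $(0,\infty)$ with mass $p$ and density at most $d$ has first moment at least $p^2/(2d)$. Lemma~\ref{lem:tails}(ii) therefore gives
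\[
\PP(E\mid u)^2\leq C\,I\bigl(\PP(X_i>2^j\mid u)\bigr)\,\E[m_i\mathbf 1_E\mid u].
\]
Take square roots and integrate in $u$. By Cauchy--Schwarz and the concavity of $I$,
\[
\PP(E)^2\leq C\,I(p_j)\,\E[m_i\mathbf 1_E].
\]
The same bound holds for negative orders, with $|m_i|$ in place of $m_i$. Sum over both signs, over $i$, and over $j\geq r$. Since $\sum_i\E[|m_i|\mathbf 1_{\{|X_i|>2^r\}}]\leq2^{-r}A_{2^r}$, estimate \eqref{eq:error} and the boundedness of $B_k$ give
\begin{equation}\label{eq:rec}
\sum_{j\geq r}(p_j-p_{j+1})^2\leq C\,I(p_r)\bigl(2^{-r}+I(a_r^2)\bigr).
\end{equation}

\medskip
\emph{Part III. A dichotomy for the tails.}
We show that $(3/2)^rp_r$ is bounded. Suppose not. Call $r$ a \emph{record} if $(3/2)^rp_r\geq1$ and $(3/2)^rp_r\geq(3/2)^jp_j$ for all $j<r$. There are then arbitrarily large records.

At a record, $2^{-r}\leq(3/4)^rp_r$ and $\log(e/p_r)\leq1+r$, and \eqref{eq:ar} gives $a_r\leq4p_r$. Thus \eqref{eq:rec} becomes
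\begin{equation}\label{eq:rec2}
\sum_{j\geq r}(p_j-p_{j+1})^2\leq C\,p_r\log(e/p_r)\,\bigl(2^{-r}+p_r^2\bigr).
\end{equation}
In particular,
\[
\Bigl(1-\frac{p_{r+1}}{p_r}\Bigr)^2\leq C\bigl((1+r)(3/4)^r+p_r\log(e/p_r)\bigr),
\]
and the right side tends to zero. So $p_{r+1}\geq\frac34p_r$ at every large record, and then $r+1$ is also a record. Consequently all large $r$ are records, $p_r\geq c(3/4)^r$, and $2^{-r}\leq Cp_r^2$.

Starting from a large $r_0$, let $r_{\nu+1}$ be the first index $r$ with $p_r\leq p_{r_\nu}/2$. Then $p_{r_\nu}\geq(3/8)^\nu p_{r_0}$. By Cauchy--Schwarz and \eqref{eq:rec2},
\[
\tfrac14p_{r_\nu}^2\leq C\,(r_{\nu+1}-r_\nu)\,p_{r_\nu}^3\log(e/p_{r_\nu}).
\]
It follows that
\[
\sum_{r_\nu\leq j<r_{\nu+1}}p_j\geq\tfrac12(r_{\nu+1}-r_\nu)\,p_{r_\nu}\geq\frac{c}{\log(e/p_{r_\nu})}\geq\frac{c}{1+\nu}.
\]
This contradicts $\sum_rp_r<\infty$.

Hence $p_r\leq C(2/3)^r$, and \eqref{eq:ar} gives $a_r\leq C(2/3)^r$. The right side of \eqref{eq:error} is then $O((8/9)^r\sqrt r)$, which tends to zero.
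\end{proof}

\section{Saturation of the bound}\label{sec:sat}

In this section the $S_i$ are Gaussian.

\begin{proposition}[Saturation]\label{prop:sat}
Assume \eqref{eq:H}. In any equilibrium with $\sum_i\E\Pi_i=\Gamma$, we have $D=0$ almost surely.
\end{proposition}

\begin{proof}
Fix $i$ and set
\[
H=\sgn(X_i)\sqrt{2\Pi_i},\qquad\ell_i=\bigl(\E\sqrt{q_i}\bigr)^2 .
\]
Then $H\in L^2$. By \eqref{eq:mq}, Lemma~\ref{lem:foc}(iii) and Jensen's inequality, $0<\ell_i\leq\ell$.

Condition on $U_i$ and apply Lemma~\ref{lem:root} to $W_i(\cdot,U_i)$. It shows that $H$ is almost surely a nondecreasing function of $S_i$, with derivative
\[
\frac{|X_i|}{\sqrt{2X_i^2q_i}}=\frac1{\sqrt{2q_i}} .
\]
Lemma~\ref{lem:ineq}(i) and Jensen's inequality give
\[
\E[S_iH]\geq\tau_i^2\,\E\bigl[(2q_i)^{-1/2}\bigr]\geq\frac{\tau_i^2}{\sqrt{2\ell_i}} .
\]
If $\sigma_i>0$, condition instead on $S_i$. The derivative of $W_i(S_i,\cdot)$ at $U_i$ is $-X_iq_i$. So $-H$ is almost surely a nondecreasing function of $U_i$, with derivative $\sqrt{q_i/2}$, and
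\[
-\E[U_iH]\geq\sigma_i^2\sqrt{\ell_i/2}.
\]
The variables $S_i$ and $U_i$ are orthogonal. Bessel's inequality and $1/\ell_i\geq2/\lambda-\ell_i/\lambda^2$ now give
\[
\E\Pi_i=\tfrac12\E H^2\geq\frac{\tau_i^2}{4\ell_i}+\frac{\sigma_i^2\ell_i}{4}\geq\frac{\tau_i^2}{2\lambda}-b_i\ell_i,
\qquad b_i:=\frac14\Bigl(\frac{\tau_i^2}{\lambda^2}-\sigma_i^2\Bigr).
\]
We have $b_i\geq0$ by \eqref{eq:H}, and $\sum_ib_i=\sigma_0^2$ by the definition of $\lambda$. Summing over $i$ and using $\ell_i\leq\ell$ yields
\[
\Gamma\geq\frac{\tau^2}{2\lambda}-\sigma_0^2\ell .
\]
By \eqref{eq:deficit}, $\E D^2\leq0$.
\end{proof}

\section{Uniqueness of equilibrium}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We first check that \eqref{eq:affine} is an equilibrium. Its order flow is $Y=V/(2\lambda)+U_*$, with variance $\tau^2/(2\lambda^2)$ and $\Cov(V,Y)=\tau^2/(2\lambda)$. Hence $\E[V\mid Y]=\lambda Y$ and $F_i(z)=\lambda z$. The unique best response is $(S_i-\lambda U_i)/(2\lambda)$. Properties (b) and (c) clearly hold in this equilibrium.

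Each of (b) and (c) implies $\E\log^+|X_i|<\infty$ for every $i$. Under (c), independence and Fubini's theorem give $\E\log^+|X_i+U_i+y|<\infty$ for some $y$, which suffices. Under (b), Lemma~\ref{lem:foc}(i) gives
\[
|X_i|\leq W_i(S_i+1,U_i)+W_i(S_i-1,U_i).
\]
Now $\log^+W_i(S_i,U_i)\in L^2$, and the law of $(S_i\pm1,U_i)$ has a square-integrable density with respect to that of $(S_i,U_i)$. Cauchy--Schwarz gives the claim.

Suppose, then, that (b) holds, or (c) holds, or $n=1$. Propositions~\ref{prop:account}, \ref{prop:sat} and~\ref{prop:bound} give $P(y)=\lambda y+c_0$ almost everywhere, for some $c_0\in\R$. By Lemma~\ref{lem:smooth}, $Y_{-i}$ is integrable and $F_i(z)=\lambda z+c_i$ for some $c_i\in\R$. Profit maximisation gives
\[
X_i=\frac{S_i-\lambda U_i-c_i}{2\lambda}.
\]
Thus $0=\E P(Y)=\E F_i(X_i+U_i)=c_i/2$. Every $c_i$ with $i\geq1$ vanishes, so $\E Y=0$ and $c_0=0$. This is (a).
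\end{proof}

\section{Stability under non-Gaussian values}\label{sec:stable}

From now on $n=1$ and $\sigma_1=0$, and we drop the index $i$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Here $\lambda=\tau/(2\sigma)$. By Proposition~\ref{prop:account} and \eqref{eq:mq},
\[
\Gamma=\E W(V)=\sigma^2\,\E q .
\]
Identity \eqref{eq:deficit} reads
\begin{equation}\label{eq:def1}
\E\Bigl[\Bigl(P(Y)-\frac V2-\frac\tau{2\sigma}U\Bigr)^2\Bigr]=\frac{\tau^2}2-\frac\tau\sigma\,\Gamma .
\end{equation}
In particular, $\Gamma\leq\sigma\tau/2$.

Let $J$ be the interior of the interval $\{W<\infty\}$. Since $W(V)<\infty$ almost surely, $f$ is concentrated on $J$. Let $h$ be the signed square root of $W$ from Lemma~\ref{lem:root}. Let $E$ be the set of points of $J$, other than $F(0)$, at which $W$ is differentiable. Then $\int_Ef=1$. By Lemma~\ref{lem:foc}, $h'(V)=(2q)^{-1/2}$ almost surely on $\{V\in E\}$. Since $W\geq0$ and $q\geq0$,
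\[
2\Gamma\geq\theta\int h^2f,\qquad\frac{2\Gamma}{\sigma^2}\geq\theta\int(h')^{-2}f .
\]
Multiplying these and applying Lemma~\ref{lem:ineq}(ii) gives $4\Gamma^2\geq\sigma^2\theta^2N(f)$. Substitution in \eqref{eq:def1} gives the bound on the price.

Finally, let $\mu_k$ converge as stated to the Gaussian law with density $\gamma$. Let $\theta_kf_k$ be the minimum of $\gamma$ and the density of the absolutely continuous part of $\mu_k$. Then $\theta_k\to1$ and $\theta_kf_k\to\gamma$ in $L^1$. Because $\theta_kf_k\leq\gamma$, the entropy of $f_k$ is finite, and dominated convergence gives
\[
\mathcal H(f_k)\geq\log\theta_k+\int f_k\log(1/\gamma)\longrightarrow\mathcal H(\gamma).
\]
Since $N(\gamma)$ is the limiting variance, the bound tends to zero.
\end{proof}

\section{Multiplicity of equilibria}\label{sec:multi}

Let $\sigma=1$. We add three rare and very valuable types to a base law. The marginal cost of the first type comes from being mistaken for the second, and that of the second from being mistaken for the third. The second type's order $x_2$ is asymptotically determined without reference to the first type's order $x_1$. The first-order condition for $x_1$ then fixes the product $x_1(x_2-x_1)$, and so has two solutions.

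\subsection{The laws and the candidate strategies}
The base law $\mu_0$ has compact support $K\subset[-R,R]$ and is of one of two kinds.
\begin{itemize}
\item Case A: $\mu_0$ is the point mass at $0$.
\item Case B: $\min K$ and $\max K$ are isolated in $K$, and $K$ has at least three points.
\end{itemize}
For large $L$, define weights $w_k$, values $v_k$ and products $\kappa_k=w_kv_k$ by
\begin{gather*}
w_1=e^{-15L^2/2},\qquad w_2=e^{-25L^2/2},\qquad w_3=e^{-29L^2/2},\\
v_1=e^{L^2/8},\qquad\kappa_1=6L^2\kappa_2,\qquad\kappa_2=10L^2\kappa_3 .
\end{gather*}
The ratios $v_2/v_1$ and $v_3/v_2$ exceed $e^{L^2}$. Let $\mu_L$ be the probability measure proportional to $\mu_0+\sum_{k=1}^3w_k\delta_{v_k}$. Since
\[
\sum_kw_kv_k^2\leq3\kappa_1^2/w_3=3e^{-L^2/4},
\]
we have $\mu_L\to\mu_0$ in total variation and in second moment.

Fix $\alpha\in\{2,3\}$, a bound $M\geq1$, and a small absolute constant $\varepsilon>0$. In a \emph{candidate profile}, the base types use any mixed strategy with orders in $[-M,M]$. Type $v_k$ orders $x_k$, where
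\begin{equation}\label{eq:box}
|x_1/L-\alpha|\leq\varepsilon,\qquad|x_2/L-5|\leq\varepsilon^2,\qquad\sqrt{\log L}\leq\delta\leq2\sqrt{\log L},
\end{equation}
and
\[
x_3=x_2+\Delta,\qquad\Delta=\sqrt{4L^2+\delta^2}-\delta .
\]
Given a candidate profile, let $P$ be the continuous pricing rule given by Bayes' formula. Put $F(x)=\E P(x+U)$ and $G(x)=xF(x)$. Let $\pi_k(y)$ be the posterior probability of $v_k$, and $\pi_0(y)$ that of the base types. Asymptotic statements below refer to $L\to\infty$ and are uniform over candidate profiles.

\subsection{Incentives of the three added types}

\begin{lemma}\label{lem:added}
For every candidate profile,
\[
\frac{G'(x_1)}{v_1}=\frac{x_1(x_2-x_1)}{6L^2}+o(1),\qquad
\frac{G'(x_2)}{v_2}=\frac{x_2}{5L}+o(1),\qquad
\frac{G'(x_3)}{v_3}=x_3\varrho(\delta)+o(1).
\]
If $L$ is large, $F$ is nondecreasing and $G'(x_k)=v_k$, then $x_k$ is the unique maximiser of $x(v_k-F(x))$ on $\R$, and the maximum is $v_k(x_k-o(1))$.
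\end{lemma}

\begin{proof}
\emph{Part I. Posteriors.}
For bounded $\eta$, the posterior probabilities at $y=\eta L$ are proportional to $\exp(-c_kL^2/2+O(L))$, where $c_0=\eta^2$ and
\[
c_1=15+(\eta-x_1/L)^2,\qquad c_2=25+(\eta-x_2/L)^2,\qquad c_3=29+(\eta-x_3/L)^2 .
\]
At the limiting centre $(x_1,x_2,x_3)=(\alpha,5,7)L$ of the box, the values are
\[
\begin{array}{c|cccc}
&c_0&c_1&c_2&c_3\\\hline
\eta=\alpha&\leq9&15&\geq25&\geq29\\
\eta=5&25&\leq24&25&33\\
\eta=7&49&\geq31&29&29
\end{array}
\]
Hence, if $\varepsilon$ is small enough,
\begin{equation}\label{eq:cells}
\begin{aligned}
1-\pi_0(y)&\leq e^{-cL^2}&&\text{for }|y-x_1|\leq\varepsilon L,\\
1-\pi_1(y)&\leq e^{-cL^2}&&\text{for }|y-x_2|\leq\varepsilon L,\\
\pi_0(y)+\pi_1(y)&\leq e^{-cL^2}\pi_2(y)&&\text{for }y\geq x_3-\varepsilon L .
\end{aligned}
\end{equation}
The last line uses the fact that $(\pi_0+\pi_1)/\pi_2$ is decreasing.

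Put $y_3=x_3+\delta$. The definition of $\Delta$ gives $\pi_3(y)/\pi_2(y)=e^{\Delta(y-y_3)}$. With $\Lambda$ the logistic distribution function, it follows that, uniformly on $\R$,
\[
\pi_3(y)=\Lambda(\Delta(y-y_3))+O(e^{-cL^2}),\qquad P(y)/v_3=\pi_3(y)+O(e^{-cL^2}).
\]
For a logistic variable $Z$, which is centred and square-integrable,
\[
\E\Lambda(\Delta(x+U-y_3))=\E\Phi(x-y_3-Z/\Delta).
\]
Gaussian smoothing turns a uniform error bound into a bound on derivatives. Therefore, in the uniform norm on $\R$ together with two derivatives,
\begin{equation}\label{eq:top}
\E\pi_3(x+U)=\Phi(x-y_3)+O(L^{-2}),\qquad F(x)/v_3=\Phi(x-y_3)+O(L^{-2}).
\end{equation}

\medskip
\emph{Part II. The types $v_1$ and $v_2$.}
Let $j\in\{1,2\}$ and $d_j=x_{j+1}-x_j$, which is of order $L$. Bayes' formula gives
\[
v_k\pi_k(y)\varrho(y-x_j)=\frac{\kappa_k}{w_j}\,\pi_j(y)\varrho(y-x_k).
\]
Multiply by $\varrho(y-x_j-s)/\varrho(y-x_j)$, integrate in $y$, and sum over $k$. This yields
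\begin{equation}\label{eq:swap}
F(x_j+s)=\E\widetilde P(x_j+s+U)+\sum_{k=1}^3\frac{\kappa_k}{w_j}\,e^{s(x_k-x_j)}\,\E\pi_j(x_k+s+U),
\end{equation}
where $\widetilde P$ is the contribution of the base types to $P$, so that $|\widetilde P|\leq R$.

Let $|s|\leq1$. For $k\neq j+1$, the function $s\mapsto\E\pi_j(x_k+s+U)$ and its first two derivatives are $O(e^{-cL^2})$, by \eqref{eq:cells}. For $k=j+1$, this function is $1+o(1)$ and its first two derivatives are $o(1)$, by \eqref{eq:cells} and \eqref{eq:top}. The first term of \eqref{eq:swap} and its first two derivatives are $O(1)$, whereas $v_j\geq e^{L^2/8}$. Thus
\begin{equation}\label{eq:exp}
F^{(r)}(x_j+s)=(1+o(1))\,v_j\,\frac{\kappa_{j+1}}{\kappa_j}\,d_j^{\,r}e^{sd_j}\qquad(r=0,1,2,\quad|s|\leq1).
\end{equation}
This gives the first two formulas of the lemma. It also shows that $G''>0$ on $[x_j-1,x_j+1]$, that $F(x_j+1)>v_j$, and that the order $x_j$ earns $v_j(x_j-o(1))$.

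Suppose that $F$ is nondecreasing and $G'(x_j)=v_j$. Then $x_j$ is the unique maximiser on $[x_j-1,x_j+1]$. Orders above $x_j+1$ or below $0$ make a loss. Orders in $[0,x_j-1]$ earn at most $(x_j-1)(v_j+R)$, which is less than $x_j$ earns.

\medskip
\emph{Part III. The type $v_3$.}
The third formula follows from \eqref{eq:top}. Suppose that $G'(x_3)=v_3$. Then $x_3\varrho(\delta)\to1$, so $\Phi(-\delta)\leq\varrho(\delta)/\delta=o(1/L)$, and the order $x_3$ earns $v_3(x_3-o(1))$. On $[x_3-1,y_3-1]$, \eqref{eq:top} gives
\[
G''/v_3\geq(x_3-1)\varrho(\delta+1)-O(1/L)=(1+o(1))e^{-\delta-1/2}-O(1/L)>0 .
\]
So $x_3$ is the unique maximiser on this interval.

Negative orders earn at most zero, and orders in $[0,x_3-1]$ earn at most $(x_3-1)(v_3+R)$. Orders in $[y_3-1,y_3+L]$ earn at most $(y_3+L)(\Phi(1)+o(1))v_3$. This is less than $0.98\,x_3v_3$, because $\frac87\Phi(1)<0.97$ and $\varepsilon$ is small. Finally, $1-\pi_3(y)\leq2e^{-(y-y_3)}$ for all $y$. So an order $x\geq y_3+L$ earns at most $Cv_3xe^{-(x-y_3)}=o(v_3)$.
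\end{proof}

\subsection{Incentives of the base types}
In Case B we shall confine the base types to $[-M,M]$. The next lemma, proved in Appendix~\ref{app:base}, shows that a suitable such constraint does not bind.

\begin{lemma}\label{lem:base}
In Case B there are $M\geq1$ and $c>0$, depending only on $\mu_0$, with the following property. Let $V\sim\mu_0$ and $|X|\leq M$, with $(V,X)$ independent of $U$. Put $P_0(y)=\E[V\mid X+U=y]$ and $F_0(x)=\E P_0(x+U)$. Let $F$ be continuous, with $|x|\,|F(x)-F_0(x)|\leq1/M$ on $[-M,M]$. Suppose that $X$ almost surely attains $W(V)$, where $W(v)=\max_{|x|\leq M}x(v-F(x))$. Then
\[
x(v-F_0(x))\leq W(v)-c\qquad\text{for all }v\in K\text{ and }|x|\geq M .
\]
\end{lemma}

\subsection{Two fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For large $L$, we construct an equilibrium for $\mu_L$ among the candidate profiles for each $\alpha\in\{2,3\}$. The two equilibria differ in the order of type $v_1$.

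Write $(t_1,t_2,t_3)=(x_1,x_2,\delta)$ and $E_k=G'(x_k)/v_k-1$. By Lemma~\ref{lem:added}, $E_k$ has opposite strict signs on the two faces of the box \eqref{eq:box} where $t_k$ is extreme, whatever the rest of the profile. For $k=1$, this holds because $x_1=(\alpha\pm\varepsilon)L$ gives
\[
x_1(x_2-x_1)/L^2=6\pm(5-2\alpha)\varepsilon+O(\varepsilon^2).
\]
For $k=2$ it is immediate. For $k=3$, the product $x_3\varrho(\delta)$ is of order $L^{1/2}$ on one face and $L^{-1}$ on the other.

Define the \emph{adjustment map} by sending $t_k$ to $t_k\pm E_k$, projected onto its interval, with the sign chosen so that the displacement points inwards on both faces. This map is continuous in the profile, and its fixed points satisfy $E_1=E_2=E_3=0$. If orders are nondecreasing in value, then $P'(y)=\Cov(V,X\mid Y=y)\geq0$. At such a fixed point, Lemma~\ref{lem:added} shows that the three added types maximise profit.

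\medskip
\emph{Case A.}
Take $M=1$, let the base type place a deterministic order $x_0\in[-1,0]$, and put $d_0=x_1-x_0$. Identity \eqref{eq:swap} holds for $j=0$, with $w_0=1$ and $\widetilde P=0$. Together with \eqref{eq:cells}, it gives
\begin{align*}
F^{(r)}(x_0+s)&=(1+o(1))\,\kappa_1d_0^{\,r}e^{sd_0}&&(r=0,1,2,\quad|s|\leq1),\\
0<F(x_0+s)&\leq2\kappa_1e^{sd_0}&&(s\leq0).
\end{align*}
On $[-1,0]$ we therefore have
\[
G'(x)=F(x)\bigl(1+(1+o(1))xd_0\bigr),\qquad G''(x)=F'(x)\bigl(2+(1+o(1))xd_0\bigr).
\]
Thus $E_0=G'(x_0)$ has opposite signs at $x_0=-1$ and $x_0=0$. Add $x_0$ as a fourth coordinate of the adjustment map. Brouwer's theorem gives a profile with $E_0=\dots=E_3=0$.

Every zero of $G'$ in $[-1,0]$ satisfies $xd_0=-1+o(1)$, and hence $G''(x)>0$. So $x_0$ is the only such zero, and it maximises the base type's profit $-G$ on $[-1,0]$. That profit is $(1+o(1))\kappa_1/d_0$. Orders $x\leq-1$ earn $O(\kappa_1e^{-d_0})$, and positive orders make a loss. The profile is therefore a pure-strategy equilibrium.

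By Proposition~\ref{prop:account} and Lemma~\ref{lem:added}, this equilibrium has $\Gamma=(1+o(1))\kappa_1x_1$. The values for $\alpha=2$ and $\alpha=3$ are different. This proves (a).

\medskip
\emph{Case B.}
Take $M$ from Lemma~\ref{lem:base}. Identify a base strategy with a law on $K\times[-M,M]$ whose first marginal is $\mu_0$. These laws form a convex, weakly compact set. To each candidate profile, assign its image under the adjustment map, together with all base strategies that maximise $\E[X(V-F(X))]$ under the constraint $|X|\leq M$. Since $F(x)$ is jointly continuous in $x$ and the profile, this correspondence has a closed graph and nonempty convex values.

Any such correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point \cite{Gli}. At this fixed point, almost every base order is optimal in $[-M,M]$. Orders are therefore nondecreasing in value, and the three added types maximise profit.

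It remains to remove the constraint. Define $P_0$ and $F_0$ from the base strategy alone. Then $0\leq P-P_0\leq2\sum_kv_k\pi_k$. The density of the base types' order flow is at least $\min_\pm\varrho(y\pm M)$, and
\[
\int\frac{\varrho(y-x)\varrho(y-x_k)}{\varrho(y-d)}\dd y=e^{(x-d)(x_k-d)} .
\]
Consequently
\[
0\leq F(x)-F_0(x)\leq2\sum_{k=1}^3\sum_{d=\pm M}\kappa_ke^{(x-d)(x_k-d)},
\]
so that
\[
\sup_{x\leq M}|x|\,(F(x)-F_0(x))\leq\kappa_1e^{CL}\longrightarrow0 .
\]
Lemma~\ref{lem:base} applies for large $L$. An order $x\geq M$ earns no more against $F$ than against $F_0$, and an order $x\leq-M$ earns at most $o(1)$ more. No base type gains by leaving $[-M,M]$, so the fixed point is an equilibrium.

Every law with finite variance can be approximated, in total variation and in second moment, by laws as in Case B: truncate it and add three small atoms. A diagonal argument now proves (b).
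\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Market efficiency gives $P(Y)\in L^2$. Since $X_i+U_i$ is independent of $Y_{-i}$, there is $z_0$ with $P(z_0+Y_{-i})\in L^2$. Put $Z_t=\exp(tU_0/\sigma_0^2-t^2/(2\sigma_0^2))$. Shifting $U_0$ by $t$ gives
\[
F_i(z_0+t)=\E[P(z_0+Y_{-i})Z_t],
\]
and this is absolutely convergent by Cauchy--Schwarz. The map $t\mapsto Z_t$ is continuously differentiable in $L^2$, with derivative $\sigma_0^{-2}(U_0-t)Z_t$. Differentiating and undoing the shift gives the formula for $F_i'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
The sets where $w'_+$ is negative, zero and positive are consecutive intervals. On the first, $w$ decreases and $h=-\sqrt{2w}\leq0$. On the second, $h=0$. On the third, $w$ increases and $h=\sqrt{2w}\geq0$. So $h$ is nondecreasing. If $w'(s)$ exists and is nonzero, then $w(s)>0$ and $w'_+$ has constant sign near $s$. The chain rule gives $h'(s)$.
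\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
(i) Let $\gamma$ be the density of $S$. For bounded $h$, Fubini's theorem gives
\[
\E[Sh(S)]=t^2\int\gamma\dd h\geq t^2\int\gamma h' .
\]
In general, apply this to $[h]_k$ and let $k\to\infty$, using dominated convergence on the left and monotone convergence on the right.

(ii) Put $a^2=\int h^2f$ and $b^2=\int(h')^{-2}f$. Both are positive, and we may assume that both are finite. The function $g=\varrho(h/a)h'/a$ is the almost-everywhere derivative of the nondecreasing function $\Phi(h/a)$, so $\int_Jg\leq1$. The inequalities of Gibbs and Jensen give
\[
\mathcal H(f)\leq-\int f\log g=\tfrac12\log(2\pi ea^2)+\int f\log(1/h')\leq\tfrac12\log(2\pi ea^2b^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
(i) Let $p=\E\omega>0$. Jensen's inequality under the probability measure $\omega\dd\PP/p$ gives
\[
t\,\E[\omega|\xi|]/p\leq\log(2/p)+Kt^2\qquad(t>0).
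\]
Take $t^2=\log(e/p)$.

(ii) We may assume that $S$ is standard normal. The bound is clear for $s\leq1$. For $s\geq1$ and $p=\PP(S>s)$, use $\varrho(s)\leq2sp$ and $p\leq e^{-s^2/2}$.
\end{proof}

\section{Bounded orders for the base types}\label{app:base}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Constants depend only on $\mu_0$, and $M$ is taken large. Write $a=\min K$, $b=\max K$ and $Y=X+U$. The function $W$ is convex and nonnegative, and $X$ is a subgradient of $W$ at $V$. In particular, orders are nondecreasing in value. Also
\[
\E W(V)\leq\E[X(V-P_0(Y))]+1/M=\E[UP_0(Y)]+1/M\leq C .
\]
Since $a$ and $b$ are atoms, $W\leq C$ on $[a,b]$. The set $K\setminus\{a,b\}$ has positive mass and stays away from $a$ and $b$, so its types place orders in $[-C,C]$. Its posterior probability is thus at least $c$ for $y\in[0,2]$. It follows that $F_0(1)\leq b-c$, and hence that $W(b)\geq c$.

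Let $\bar x$ be the essential supremum of $X$ on $\{V<b\}$. Then $|\bar x|\leq C$, and $X\geq\bar x$ on $\{V=b\}$. Because $P_0$ is bounded, $G_0(x)=xF_0(x)$ satisfies $|G_0''|\leq C$ on $[\bar x-2,\bar x+2]$. Comparing $X$ with $X\pm M^{-1/2}$ gives
\[
|G_0'(X)-V|\leq CM^{-1/2}\qquad\text{whenever }|X-\bar x|\leq1 .
\]
Types below $b$ are at most $b-c$, so $G_0'(\bar x)\leq b-c$ for large $M$, after reducing $c$. Therefore $X\geq\bar x+c_1$ on $\{V=b\}$, for a constant $c_1>0$.

Let $\beta(y)=\PP(V<b\mid Y=y)$, so that $b-P_0\leq(b-a)\beta$. For $A>0$, let $B=\{V=b,\ X>A\}$. On $B$ we have $A<X\leq2\max(Y,|U|)$. Since $W(b)\geq c$,
\begin{align*}
c\,\PP(B)&\leq\E[X(b-P_0(Y))\mathbf 1_B]\\
&\leq C\,\E\bigl[Y\beta(Y)\mathbf 1_{\{Y>A/2\}}\bigr]+C\,\E\bigl[|U|\mathbf 1_{\{|U|>A/2\}}\bigr]\\
&\leq C\,\E\bigl[(\bar x+U)\mathbf 1_{\{\bar x+U>A/2\}}\bigr]+C\,\E\bigl[|U|\mathbf 1_{\{|U|>A/2\}}\bigr].
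\end{align*}
The right side tends to zero as $A\to\infty$, uniformly in $M$. So there is a constant $A$ such that $\PP(V=b,\ \bar x+c_1\leq X\leq A)\geq\mu_0(\{b\})/2$. For $y\geq A$, Bayes' formula gives
\[
\beta(y)\leq\frac{C\varrho(y-\bar x)}{\varrho(y-\bar x-c_1)}\leq Ce^{-c_1y}.
\]
After increasing $C$, the bound $\beta(y)\leq Ce^{-c_1y}$ holds for all $y$. Hence $b-F_0(x)\leq Ce^{-c_1x}$.

Let $x\geq M$, with $M$ large. Against $F_0$, type $b$ earns at most $Cxe^{-c_1x}\leq W(b)/2$. Every other type earns at most $x(-c+Ce^{-c_1x})\leq-1$. The case $x\leq-M$ is symmetric.
\end{proof}

\end{document}
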